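\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Tilting Bundles on Orbifold Contractions and Non-flat Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\CH}{H}
\DeclareMathOperator{\HH}{HH}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
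\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\SHom}{\mathcal{H}om}
\newcommand{\SEnd}{\mathcal{E}nd}
\newcommand{\StEnd}{\underline{\mathcal{E}nd}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
In this paper we construct tilting bundles for projective morphisms with fibres of dimension at most two. For one-dimensional fibres we give a necessary and sufficient condition for a sheaf of algebras to have a tilting bundle, and deduce that Van den Bergh's theorem extends to Deligne--Mumford stacks which are torus quotients or have isolated stabilisers. For two-dimensional fibres we prove a lifting theorem with no flatness hypothesis, which applies whenever the closed fibre is a smooth rational surface. Examples show that the first extension fails for general stabilisers and the second in fibre dimension three.

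As applications we obtain tilting bundles on the canonical covering stacks of all threefold flips and of $\mathbb{Q}$-Gorenstein deformations of P-resolutions, and new noncommutative crepant resolutions in arbitrary dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\pi:X\to\Spec(R)$ be a projective morphism. A tilting bundle on $X$ replaces it, for homological purposes, by a module-finite $R$-algebra, and there are two standard ways to find one. Van den Bergh \cite{VdB1} proved that a tilting bundle exists if $X$ is a scheme, the fibres of $\pi$ have dimension at most one, and $\CH^1(X,\OO_X)=0$. This underlies the noncommutative approach to threefold flops and the reconstruction algebras of \cite{Wem}; the resulting bundles are studied in detail in \cite{Tom}. Karmazyn \cite{Kar} proved that in a flat family over a complete local ring a tilting bundle on the closed fibre lifts to the total space, and used this to deform reconstruction algebras over the Artin component.

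The minimal model program quickly leaves the range of both theorems. A terminal threefold flipping contraction has non-Gorenstein points, and the appropriate derived category is then that of a stack \cite{Kaw,AC}. Tilting bundles on stacks with one-dimensional fibres have been constructed in particular cases, such as weighted projective lines \cite{GL}, line bundles over them \cite{IW} and toric Gorenstein threefolds \cite{SVdB}, but we know of no general statement. In the other direction, a birational morphism which contracts a surface to a point is not flat. Toda and Uehara \cite{TU} treat two-dimensional fibres when there is an ample, globally generated line bundle $L$ with $\CH^2(X,L^{-1})=0$. On a smooth rational surface in a fibre this forces $L$ to have sectional genus zero, which excludes every such surface of Picard rank at least three.

We remove the restriction to schemes in the first theorem, and the flatness hypothesis in the second when the fibres have dimension at most two. One motivation is Van den Bergh's conjecture that every Gorenstein toric singularity has a noncommutative crepant resolution \cite{VdB3}. We do not settle that conjecture, but we prove new cases of it in every dimension.

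The universal extensions used throughout come from \cite{VdB1} and from Hille and Perling \cite{HP}, and adding one summand at a time is the strategy of \cite{TU}. Computing endomorphisms modulo the summands already built is the point of view of silting reduction \cite{IY}. What we add in fibre dimension one is that, after a large twist, this computation becomes local on $X$.

\subsection{Constructing tilting bundles}

Our first result concerns a coherent sheaf of algebras $\A$ on $X$. For locally projective modules $P$ and $E$, let $\StEnd_P(E)$ be the sheaf of endomorphisms of $E$ modulo those which factor locally through sums of copies of $P$.

\begin{theorem*}[Theorem \ref{Criterion}]
Suppose that the fibres of $\pi$ have dimension at most one. Then $\A$ has a tilting bundle if and only if it has a local generator $E_1\oplus\dots\oplus E_s$ such that
\[
\CH^1\bigl(X,\StEnd_{E_1\oplus\dots\oplus E_{j-1}}(E_j)\bigr)=0\qquad\text{for }1\le j\le s.
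\]
\end{theorem*}

No condition is placed on the extensions between different $E_j$. This makes the criterion easy to verify for stacks.

\begin{theorem*}[Theorem \ref{Stack}]
Suppose that the fibres of $\pi$ have dimension at most one and that $\CH^1(X,\OO_X)=0$. Let $\X$ be a Deligne--Mumford quotient stack with coarse moduli space $X$. If $\X$ is a quotient by a diagonalisable group, or if the locus of non-trivial stabilisers is finite over $\Spec(R)$, then $\X$ has a tilting bundle.
\end{theorem*}

The stack may be singular, and in the second case the stabilisers are arbitrary finite groups. Some hypothesis on the stabilisers is needed, by Example \ref{Hyperelliptic}. We then turn to two-dimensional fibres.

\begin{theorem*}[Corollary \ref{Fibre}]
Suppose that $R$ is complete local, that $\CH^1(X,\OO_X)=0$, and that the scheme-theoretic closed fibre $Z$ of $\pi$ has dimension at most two and satisfies $\CH^0(Z,\OO_Z)=\C$. Let $T_0$ be a globally generated tilting bundle on $Z$ with $\OO_Z$ as a summand. Then $X$ has a tilting bundle $T$ with $\add(T|_Z)=\add(T_0)$.
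\end{theorem*}

In contrast with the flat case, the ranks of the summands may have to grow (Example \ref{Quadric}), and the statement is false for fibres of dimension three (Example \ref{Cubics}). Every smooth rational surface carries a suitable $T_0$, and for such surfaces it is enough to know the reduced fibre.

\begin{theorem*}[Theorem \ref{Surface}]
Suppose that $R$ is complete local and that the reduced closed fibre of $\pi$ is a smooth rational surface with nef conormal sheaf. Then $X$ has a tilting bundle if and only if $\CH^1(X,\OO_X)=0$.
\end{theorem*}

The conormal sheaf is automatically nef if the closed fibre is reduced.

\subsection{Applications}

\subsubsection*{Flips and deformations of surface singularities}
Canonical covering stacks are quotients by $\C^*$, so the following is immediate.

\begin{corollary*}[Corollary \ref{Flips}]
The canonical covering stacks of both sides of any flip of log terminal threefolds over an affine base have tilting bundles.
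\end{corollary*}

The same applies to $\mathbb{Q}$-Gorenstein deformations of partial resolutions of rational surface singularities (Corollary \ref{Components}). This produces flat families of algebras like those of \cite{Kar}, over deformations which need not lie in the Artin component.

\subsubsection*{Toric singularities}
Write $R_\Delta$ for the Gorenstein toric ring of a lattice polytope $\Delta$.

\begin{corollary*}[Corollary \ref{Stacked}]
If $\Delta$ has a triangulation by lattice simplices in which every face of codimension two lies in the boundary of $\Delta$, then $R_\Delta$ has a noncommutative crepant resolution.
\end{corollary*}

This covers all stacked polytopes, with no bound on the dimension or on the rank of the class group. It also covers all polygons, and so gives a short proof of the existence statement in dimension three, due to Broomhead \cite{Bro} and reproved in \cite{IU,SVdB}. Those proofs produce summands of rank one, which ours does not. We also show that such resolutions can be glued along unimodular facets (Corollary \ref{Gluing}). See \cite{HN} for a list of other known cases.

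\subsubsection*{Local Calabi--Yau surfaces}
Hanihara and Nakajima \cite{HN} obtain a noncommutative crepant resolution from the Calabi--Yau total space of a vector bundle, provided that some tilting bundle on the base pulls back to a tilting bundle. Over a surface we remove this proviso.

\begin{corollary*}[Corollary \ref{LocalCY}]
Let $V$ be a vector bundle on a smooth projective surface $S$ with $\det V\cong\omega_S$ and $V^\vee$ semiample. Suppose that its total space $X$ is birational to its affinisation $\Spec(R)$. Then $X$ has a tilting bundle, whose endomorphism algebra is a noncommutative crepant resolution of $R$.
\end{corollary*}

\subsection{Contents}
Section \ref{Prelim} fixes notation and collects standard lemmas. Sections \ref{One} and \ref{Two} treat fibres of dimension one and two respectively, and are independent of each other. The applications are in Section \ref{Apps}.

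\section{Preliminaries}\label{Prelim}

This section contains the background on tilting bundles, stacks and noncommutative crepant resolutions.

\subsection{Geometric and notational preliminaries}
Throughout, $R$ is a Noetherian $\C$-algebra, and complete local rings have residue field $\C$. We fix a projective morphism $\pi:X\to\Spec(R)$ and a very ample line bundle $\OO_X(1)$. We say that $\pi$ has \emph{relative dimension at most $d$} if all its fibres have dimension at most $d$. In this case $\CH^i(X,-)$ vanishes on quasicoherent sheaves for $i>d$, so that $\CH^d(X,-)$ is right exact. We write $\add(T)$ for the category of summands of finite direct sums of copies of $T$.

\subsection{Sheaves of algebras and tilting}
Let $\A$ be a coherent sheaf of $\OO_X$-algebras, and let $D(\A)$ be the unbounded derived category of quasicoherent right $\A$-modules. An \emph{$\A$-bundle} is a coherent module which locally lies in $\add(\A)$. For an $\A$-bundle $E$ the functor $\SHom_\A(E,-)$ is exact, and $\RHom_\A(E,F)=\RG(X,\SHom_\A(E,F))$. We usually omit the subscript $\A$.

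\begin{definition}
An $\A$-bundle $T$ is
\begin{enumerate}
\item a \emph{local generator} if $\SHom(T,F)=0$ implies $F=0$ for quasicoherent $F$;
\item a \emph{generator} if $\RHom(T,F)=0$ implies $F=0$ for $F\in D(\A)$;
\item \emph{pretilting} if $\Ext^i(T,T)=0$ for $i>0$;
\item a \emph{tilting bundle} if it is a pretilting generator.
\end{enumerate}
\end{definition}

For $\A=\OO_X$ this is the usual notion. If $T$ is a tilting bundle then $\RHom(T,-)$ is an equivalence $D(\A)\to D(\End(T))$, and every compact object of $D(\A)$ lies in the thick subcategory generated by $T$ \cite{Kel}. The next lemma is a form of \cite[Lemma 3.2.2]{VdB1}.

\begin{lemma}\label{Generation}
Suppose that $\pi$ has relative dimension at most $d$. Let $L$ be an ample, globally generated line bundle and let $F\in D(\OO_X)$. If the complexes $\RG(X,F\otimes L^{-i})$ with $0\le i\le d$ have no cohomology in negative degrees, then $F$ has no cohomology in degrees below $-d$. If they vanish, then $F=0$.
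\end{lemma}
\begin{proof}
The question is local on $\Spec(R)$. On a given fibre $d+1$ general sections of $L$ have no common zero. After shrinking the base they define a finite morphism $g:X\to\PP^d_R$ with $g^*\OO(1)=L$. By Beilinson's resolution of the diagonal, $g_*F$ is an iterated extension of the complexes $\RG(X,F\otimes L^{-i})\otimes_R\Omega^i(i)[i]$ for $0\le i\le d$. Both claims follow, as $g_*$ is exact and faithful.
\end{proof}

\begin{lemma}\label{Universal}
If $P$ and $E$ are $\A$-bundles with $\Ext^1(P,P)=0$, then there is an exact sequence $0\to P^{\oplus a}\to\widetilde E\to E\to0$ with $\Ext^1(\widetilde E,P)=0$.
\end{lemma}
\begin{proof}
Take the extension defined by $a$ generators of the finite $R$-module $\Ext^1(E,P)$. The connecting map $\Hom(P^{\oplus a},P)\to\Ext^1(E,P)$ is then surjective.
\end{proof}

We call $\widetilde E$ a \emph{universal extension} of $E$ by $P$. The sequence splits locally, so $\widetilde E$ is an $\A$-bundle.

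\begin{lemma}\label{Resolution}
Let $T$ be a tilting bundle on a projective scheme $Z$ over $\C$, and let $M$ be a coherent sheaf which is perfect and satisfies $\Ext^i(T,M)=0$ for $i>0$. Then there is an exact sequence $0\to P_\ell\to\dots\to P_0\to M\to0$ with all $P_i\in\add(T)$.
\end{lemma}
\begin{proof}
The $\End(T)$-module $\Hom(T,M)=\RHom(T,M)$ is perfect, so it has a finite resolution by finitely generated projective modules. Apply the inverse equivalence.
\end{proof}

\subsection{Stacks}\label{Stacks}
By a \emph{stack over $X$} we mean a separated Deligne--Mumford stack $\X$ of finite type over $R$ with coarse moduli space $q:\X\to X$. As we are in characteristic zero, $q_*$ is exact, and $q_*\OO_\X=\OO_X$. A vector bundle $G$ on $\X$ is \emph{generating} if its fibre at every geometric point contains every irreducible representation of the stabiliser. By \cite[Section 5]{OS}, such a bundle exists when $\X$ is a quotient stack, and for any such bundle the map $q^*q_*\SHom(G,F)\otimes G\to F$ is surjective for all quasicoherent $F$.

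It follows that over an affine open subset of $X$ a generating bundle is a compact projective generator. Hence $q_*\SHom(G,-)$ identifies quasicoherent sheaves on $\X$ with quasicoherent modules over $\A=q_*\SEnd(G)$. Vector bundles correspond to $\A$-bundles, generating bundles to local generators, and $q_*\SHom$ to $\SHom_\A$. We make this identification without further comment.

\subsection{Noncommutative crepant resolutions}
Let $R$ be a normal Gorenstein domain which is of finite type over $\C$ or complete local. A \emph{noncommutative crepant resolution}, or NCCR, of $R$ is an algebra $\End_R(M)$, with $M$ nonzero and reflexive, which is maximal Cohen--Macaulay over $R$ and has finite global dimension \cite{VdB2}. We call $\pi$ \emph{crepant} if it is birational, $X$ is normal and Gorenstein, and $\omega_X\cong\pi^*\omega_R$. The following is standard.

\begin{lemma}\label{NCCR}
Suppose that $\pi$ is crepant. Let $\M$ be a reflexive sheaf on $X$ such that $\A=\SEnd(\M)$ is an NCCR on each member of an affine open cover. If $T$ is a tilting $\A$-bundle, then $\Lambda=\End(T)$ is an NCCR of $R$, defined by the reflexive hull of $\pi_*(T\otimes_\A\M)$.
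\end{lemma}
\begin{proof}
The sheaf $\mathcal T=T\otimes_\A\M$ lies locally in $\add(\M)$. Hence $\mathcal B=\SEnd_\A(T)=\SEnd(\mathcal T)$ is maximal Cohen--Macaulay, and it is self-dual by the trace pairing. Grothendieck duality gives
\[
\RHom_R(\Lambda,R)\cong\RG(X,\mathcal B^\vee)\cong\RG(X,\mathcal B)=\Lambda,
\]
so $\Lambda$ is maximal Cohen--Macaulay. The natural map $\Lambda\to\End_R((\pi_*\mathcal T)^{\vee\vee})$ is a map of reflexive modules which is an isomorphism in codimension one, so it is an isomorphism.

A finitely generated $\Lambda$-module corresponds to a complex $F\in D(\A)$ with coherent cohomology in non-positive degrees. The bundles $\A(i)$ lie in the thick subcategory generated by $T$, so Lemma \ref{Generation} bounds $F$ from below, independently of the module. As $\A$ has finite global dimension on a finite affine cover, the groups $\Ext^i$ between coherent $\A$-modules vanish for $i$ beyond a fixed bound. Thus $\Lambda$ has finite global dimension.
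\end{proof}

\section{Relative dimension one and tilting}\label{One}

In this section $\pi$ has relative dimension at most one and $\A$ is a coherent sheaf of algebras on $X$. We characterise when $\A$ has a tilting bundle, and then specialise to stacks.

\begin{definition}
For $\A$-bundles $P$ and $E$, the \emph{stable endomorphism sheaf} $\StEnd_P(E)$ is the cokernel of the composition map
\[
\SHom(P,E)\otimes_{\OO_X}\SHom(E,P)\to\SEnd(E).
\]
\end{definition}

This sheaf is unchanged if $E$ is twisted by a line bundle on $X$, and it depends only on the category $\add(P)$ locally on $X$. It computes the obstruction to adding a large twist of $E$ to a pretilting bundle.

\begin{lemma}\label{Step}
Let $P$ be a pretilting $\A$-bundle and $E$ any $\A$-bundle. For $n\gg0$, a universal extension $\widetilde E$ of $E(n)$ by $P$ satisfies
\[
\Ext^1(P,\widetilde E)=\Ext^1(\widetilde E,P)=0,\qquad
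\Ext^1(\widetilde E,\widetilde E)\cong\CH^1\bigl(X,\StEnd_P(E)\bigr).
\]
\end{lemma}
\begin{proof}
Take $n$ so large that $\SHom(P,E)(n)$ is globally generated and has no $\CH^1$. Then $\Ext^1(P,E(n))=0$, so $\Ext^1(P,\widetilde E)=0$. Also $\Ext^1(\widetilde E,P)=0$ by Lemma \ref{Universal}.

Finitely many generating sections of $\SHom(P,E)(n)$ define an exact sequence
\[
P^{\oplus m}\xrightarrow{\ u\ }E(n)\to Q\to0
\]
in which every locally defined map $P\to E(n)$ factors locally through $u$. This has two consequences. Applying $\SHom(P,-)$ shows that $\SHom(P,Q)=0$, and applying $\SHom(E(n),-)$ shows that $\SHom(E(n),Q)\cong\StEnd_P(E)$. Hence
\[
\SHom(\widetilde E,Q)\cong\SHom(E(n),Q)\cong\StEnd_P(E).
\]
The functor $\Ext^1(\widetilde E,-)$ is right exact and vanishes on $P$. Therefore
\[
\Ext^1(\widetilde E,\widetilde E)\cong\Ext^1(\widetilde E,E(n))\cong\Ext^1(\widetilde E,Q)\cong\CH^1\bigl(X,\StEnd_P(E)\bigr).\qedhere
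\]
\end{proof}

\begin{theorem}\label{Criterion}
The algebra $\A$ has a tilting bundle if and only if there are $\A$-bundles $E_1,\dots,E_s$ whose sum is a local generator and which satisfy
\[
\CH^1\bigl(X,\StEnd_{E_1\oplus\dots\oplus E_{j-1}}(E_j)\bigr)=0\qquad\text{for }1\le j\le s.
\]
The tilting bundle can then be chosen to have $E_1$ as a summand.
\end{theorem}
\begin{proof}
A tilting bundle is a local generator, so the condition is necessary, with $s=1$.

Conversely, suppose that the condition holds, and run through the list twice by setting $E_{s+j}=E_j$. The displayed vanishing then holds for $1\le j\le2s$, since the additional sheaves are zero. Put $P_1=E_1$ and $n_1=0$. Inductively let $P_j=P_{j-1}\oplus\widetilde E_j$, where $\widetilde E_j$ is a universal extension of $E_j(n_j)$ by $P_{j-1}$ and $n_j>n_{j-1}$ is sufficiently large. Locally on $X$ we have $\add(P_{j-1})=\add(E_1\oplus\dots\oplus E_{j-1})$. Hence each $P_j$ is pretilting, by Lemma \ref{Step}.

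Let $T=P_{2s}$, and suppose that $\RHom(T,F)=0$. The defining sequences give $\RHom(E_j(n_j),F)=0$ for $1\le j\le2s$. For $j\le s$ apply Lemma \ref{Generation} to the complex $\SHom(E_j(n_j),F)$ and the line bundle $L=\OO_X(n_{s+j}-n_j)$. It shows that $\SHom(E_j,F)=0$. As $E_1\oplus\dots\oplus E_s$ is a local generator, all cohomology sheaves of $F$ vanish. Thus $T$ is a tilting bundle.
\end{proof}

The main result of this section follows.

\begin{theorem}\label{Stack}
Suppose that $\CH^1(X,\OO_X)=0$, and let $\X$ be a quotient stack over $X$. Suppose that there are line bundles $L_1,\dots,L_s$ on $\X$ and a closed subset $W\subset X$, finite over $\Spec(R)$, such that $L_1\oplus\dots\oplus L_s$ is generating over $X\setminus W$. Then $\X$ has a tilting bundle with $\OO_\X$ as a summand. In particular this holds in each of the following cases.
\begin{enumerate}
\item The stack $\X$ is the quotient of an algebraic space by a diagonalisable group.
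\item The locus of non-trivial stabilisers is finite over $\Spec(R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $L_1=\OO_\X$. Choose a generating bundle $G$, and apply Theorem \ref{Criterion} to the list $L_1,\dots,L_s,G$. The stable endomorphism sheaf of each $L_j$ is a quotient of $q_*\SEnd(L_j)=\OO_X$, so it has no $\CH^1$. Over $X\setminus W$ the bundle $G$ lies locally in $\add(L_1\oplus\dots\oplus L_s)$. Its stable endomorphism sheaf is therefore supported on $W$, which is affine, so it too has no $\CH^1$.

In case (1) only finitely many subgroups occur as stabilisers, and their irreducible representations are restrictions of characters of the diagonalisable group. Finitely many characters therefore give the required line bundles, with $W=\emptyset$. In case (2) take $s=1$.
\end{proof}

For $\X=X$ this is Van den Bergh's theorem. The hypothesis on line bundles cannot simply be dropped.

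\begin{example}\label{Hyperelliptic}
Let $C\to\PP^1$ be a double cover of positive genus, and let $S_3$ act on $C$ through its quotient of order two. The stack $[C/S_3]$ is smooth, with coarse moduli space $\PP^1$. Decomposing sheaves by the characters of the subgroup of order three shows that the derived category of $C$ is a direct factor of that of $[C/S_3]$. Every nonzero bundle on $C$ has self-extensions, so $[C/S_3]$ has no tilting bundle.
\end{example}

\section{Relative dimension two and lifting}\label{Two}

In this section $\pi$ has relative dimension at most two and $\A=\OO_X$. Now it is $\CH^2$ which is right exact and can be read off from the closed fibre. We therefore begin with a criterion which involves no first cohomology group other than $\CH^1(X,\OO_X)$.

\begin{lemma}\label{TwoCriterion}
Suppose that $\CH^1(X,\OO_X)=0$. Let $0\to K\to\OO_X^{\oplus h}\to N\to0$ be an exact sequence of vector bundles such that $\OO_X\oplus N$ is a generator and
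\[
\CH^2\bigl(X,(\OO_X\oplus N)^\vee\otimes(\OO_X\oplus K)\bigr)=0.
\]
If $\widetilde N$ is a universal extension of $N$ by $\OO_X$, then $\OO_X\oplus\widetilde N$ is a tilting bundle.
\end{lemma}
\begin{proof}
Generation is clear. The sheaf $\OO_X$ has no higher cohomology and $\CH^2(X,K)=0$, so $N$ and $\widetilde N$ have no higher cohomology. As $\widetilde N$ is an extension of $N$ by a trivial bundle, the hypothesis gives $\Ext^2(\widetilde N,\OO_X\oplus K)=0$. Also $\Ext^1(\widetilde N,\OO_X)=0$ by construction. Hence for $i>0$
\[
\Ext^i(\widetilde N,\widetilde N)\cong\Ext^i(\widetilde N,N)\cong\Ext^{i+1}(\widetilde N,K)=0.\qedhere
\]
\end{proof}

\subsection{Lifting without flatness}
In this subsection $R$ is complete local, and $Z\subset X$ is a closed subscheme whose support is the closed fibre. Let $I$ be its ideal sheaf, let $Z_k$ be the subscheme defined by $I^{k+1}$, and put $J_k=I^k/I^{k+1}$. Every closed point of $X$ lies in $Z$, so local freeness and surjectivity may be checked along $Z$.

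\begin{definition}
A vector bundle $F$ on $Z$ is \emph{admissible} if $\CH^2(Z,F\otimes J_k)=0$ for all $k\ge0$.
\end{definition}

Sums and quotient bundles of admissible bundles are admissible. If $F$ is a vector bundle on $X$ and $F|_Z$ is admissible, then the theorem on formal functions gives
\begin{equation}\label{Formal}
\CH^2(X,F\otimes I^k)=0\qquad\text{for all }k\ge0.
\end{equation}

\begin{lemma}\label{LiftMap}
Let $M$ be a vector bundle on $X$, and let $0\to Q_0\to P_0\xrightarrow{u_0}M|_Z\to0$ be an exact sequence of vector bundles on $Z$. Suppose that $P_0^\vee\otimes P_0$ and $P_0^\vee\otimes Q_0$ are admissible. Then there are a vector bundle $P$ on $X$ and a surjection $P\to M$ which restrict to $P_0$ and $u_0$.
\end{lemma}
\begin{proof}
Suppose that $u_k:P_k\to M|_{Z_k}$ has been constructed on $Z_k$, and write $J=J_{k+1}$. The obstruction to extending $P_k$ to $Z_{k+1}$ lies in $\CH^2(Z,P_0^\vee\otimes P_0\otimes J)=0$, so we may choose an extension. The obstruction to extending $u_k$ to it is a class $o\in\CH^1(Z,P_0^\vee\otimes M\otimes J)$. Altering the transition functions of the extension by a class $\xi\in\CH^1(Z,P_0^\vee\otimes P_0\otimes J)$ changes $o$ by $\pm u_0\circ\xi$. The map $\xi\mapsto u_0\circ\xi$ is surjective because $\CH^2(Z,P_0^\vee\otimes Q_0\otimes J)=0$. Hence for a suitable extension $P_{k+1}$ the map $u_k$ extends. Grothendieck's existence theorem now gives $P\to M$.
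\end{proof}

\begin{lemma}\label{LiftSections}
Suppose that $\CH^1(X,\OO_X)=0$ and $\CH^0(Z,\OO_Z)=\C$. Let $N$ be a vector bundle on $X$, and let $0\to K_0\to\OO_Z^{\oplus h}\to N|_Z\to0$ be exact with $\OO_Z$ and $K_0$ admissible. Then the surjection extends to a surjection $\OO_X^{\oplus h}\to N$.
\end{lemma}
\begin{proof}
Let $\bar s_1,\dots,\bar s_h$ be the given sections, and suppose that they have lifts $s_1,\dots,s_h$ on $Z_k$. Write $J=J_{k+1}$, and consider the connecting maps
\[
\partial:\CH^0(Z_k,\OO)\to\CH^1(Z,J),\qquad
\delta:\CH^0(Z_k,N)\to\CH^1(Z,N\otimes J).
\]
By \eqref{Formal} we have $\CH^2(X,I^{k+2})=0$, so $\CH^1(Z_{k+1},\OO)=0$ and $\partial$ is surjective. It kills the constants, so it remains surjective on functions which vanish on $Z$. For such a function $f$ we have $\delta(fs_j)=\partial(f)\bar s_j$, as one sees on \v{C}ech cocycles using $IJ=0$.

As $\CH^2(Z,K_0\otimes J)=0$, the map $\CH^1(Z,J)^{\oplus h}\to\CH^1(Z,N\otimes J)$ is surjective. Hence $\delta(s_i)=\sum_j\partial(f_{ij})\bar s_j$ for some functions $f_{ij}$ which vanish on $Z$. The section $s_i-\sum_jf_{ij}s_j$ restricts to $\bar s_i$ and extends to $Z_{k+1}$.

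Thus the lifts of $\bar s_i$ to $Z_k$ form a non-empty finite-dimensional affine space for every $k$. The inverse limit of these spaces is non-empty, and by the theorem on formal functions it consists of sections of $N$.
\end{proof}

\begin{theorem}\label{Lifting}
Suppose that $\CH^1(X,\OO_X)=0$ and $\CH^0(Z,\OO_Z)=\C$. Let $T_0$ be a globally generated tilting bundle on $Z$ with $\OO_Z$ as a summand, and let $K_0$ be the kernel of the evaluation map $\CH^0(Z,T_0)\otimes\OO_Z\to T_0$. If $T_0^\vee\otimes(\OO_Z\oplus K_0)$ is admissible, then $X$ has a tilting bundle $T$ with $\OO_X$ as a summand and $\add(T|_Z)=\add(T_0)$.
\end{theorem}
\begin{proof}
As $T_0^\vee$ is admissible, so is $P_0^\vee\otimes Q_0$ whenever $P_0\in\add(T_0)$ and $Q_0$ is a globally generated vector bundle.

Take $n\gg0$, and let $M$ be one of $\OO_X(n)$, $\OO_X(n+1)$, $\OO_X(n+2)$. By Lemma \ref{Resolution} the restriction $M|_Z$ has a finite resolution by bundles in $\add(T_0)$. Each syzygy is a vector bundle and a quotient of the next term, so it is globally generated. We may therefore apply Lemma \ref{LiftMap} to $M$, then to the kernel of the lifted surjection, and so on. This gives a finite resolution of $M$ by vector bundles whose restrictions to $Z$ lie in $\add(T_0)$. Lemma \ref{LiftMap} with $M=0$ also gives a vector bundle restricting to $T_0$.

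Let $N$ be the sum of this last bundle and of all the terms of the three resolutions. Then $N$ is a generator by Lemma \ref{Generation}, and $\add(N|_Z)=\add(T_0)$. In particular the kernel of the evaluation map of $N|_Z$ lies in $\add(K_0)$. The bundles $\OO_Z$ and $K_0$ are admissible, since $\OO_Z$ is a summand of $T_0$. So Lemma \ref{LiftSections} gives an exact sequence
\[
0\to K\to\OO_X^{\oplus h}\to N\to0
\]
with $K|_Z\in\add(K_0)$. By \eqref{Formal} the hypotheses of Lemma \ref{TwoCriterion} hold, and $T=\OO_X\oplus\widetilde N$ is a tilting bundle. Finally $\Ext^1_Z(T_0,\OO_Z)=0$, so $T|_Z$ is the sum of $N|_Z$ and a trivial bundle.
\end{proof}

\begin{corollary}\label{Fibre}
Let $Z$ be the scheme-theoretic closed fibre, and suppose that $\CH^1(X,\OO_X)=0$ and $\CH^0(Z,\OO_Z)=\C$. If $T_0$ is a globally generated tilting bundle on $Z$ with $\OO_Z$ as a summand, then $X$ has a tilting bundle $T$ with $\add(T|_Z)=\add(T_0)$.
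\end{corollary}
\begin{proof}
The ideal $I$ is generated by the maximal ideal of $R$, so every $J_k$ is globally generated. A bundle on $Z$ is therefore admissible as soon as its $\CH^2$ vanishes. We have $\Ext^2(T_0,\OO_Z)=0$, and this together with $\Ext^1(T_0,T_0)=0$ gives $\Ext^2(T_0,K_0)=0$.
\end{proof}

\begin{remark}
Conversely, any tilting bundle $T$ on $X$ restricts to a tilting bundle on the scheme-theoretic closed fibre. Indeed $I$ is globally generated, so $\CH^2(X,\SEnd(T)\otimes I)=0$, and a generator restricts to a generator on any closed subscheme.
\end{remark}

\subsection{Rational surfaces}
Every smooth projective rational surface has a tilting bundle \cite{HP}. We need one with some additional positivity. The blowup step below is a case of the construction used in \cite{Bak}; what we need is that it preserves this positivity.

\begin{proposition}\label{Rational}
Every smooth projective rational surface $S$ has a globally generated tilting bundle $T$, with $\OO_S$ as a summand, which has the following property. Let $K$ be the kernel of its evaluation map, and let $J$ be a coherent sheaf whose restriction to every smooth rational curve in $S$ is globally generated. Then
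\[
\CH^2\bigl(S,T^\vee\otimes(\OO_S\oplus K)\otimes J\bigr)=0.
\]
\end{proposition}
\begin{proof}
We construct $T$ together with an integer $e$ and a family of smooth rational curves $C$, covering a dense open subset of $S$, such that:
\begin{enumerate}
\item[(a)] $\deg\omega_S|_C=-e$, and the summands of $T|_C$ have degrees between $0$ and $e-2$;
\item[(b)] the map $\CH^0(S,T)\to\CH^0(C,T|_C)$ is surjective.
\end{enumerate}
This suffices. By (b) we have $\CH^1(C,K|_C)=0$, so the summands of $K|_C$ have degree at least $-1$. Hence the restriction of $T^\vee\otimes(\OO_S\oplus K)\otimes J$ to $C$ is a quotient of a sum of line bundles of degree at least $1-e$, and has no nonzero map to $\omega_S|_C$. So this sheaf has no nonzero map to $\omega_S$, and its $\CH^2$ vanishes by Serre duality.

On $\PP^2$ take $T=\OO\oplus\mathcal T_{\PP^2}(-1)\oplus\OO(1)$ and the family of lines, with $e=3$. On the Hirzebruch surface $\mathbb F_n$, with fibre $f$ and a section $\sigma$ satisfying $\sigma^2=n$, take
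\[
T=\OO\oplus\OO(f)\oplus\OO(\sigma)\oplus\OO(\sigma+f)
\]
and the smooth members of $|\sigma+f|$. Here $e=n+4$, and the degrees in (a) are $0$, $1$, $n+1$ and $n+2$. These are standard tilting bundles, and in both cases (b) holds because $\CH^1(S,T(-C))=0$.

It remains to pass from $S$ to the blowup $b:S'\to S$ of a point $p$, with exceptional curve $E$. Choose $P\in\add(T)$ and a map $P\to\OO_p$ such that $\Hom(T,P)\to\Hom(T,\OO_p)$ is surjective. Define a vector bundle $U$ on $S'$ by
\[
0\to U\to b^*P\to\OO_E\to0,
\]
and put $T'=b^*T\oplus U$. This is a generator by Orlov's blowup formula \cite{Orl}. We have
\[
\RHom(b^*T,\OO_E)=\Hom(T,\OO_p),\quad\RHom(\OO_E,b^*T)=0,\quad\RHom(\OO_E,\OO_E)=\C.
\]
The first two identities and the choice of $P$ show that there are no higher extensions between $b^*T$ and $U$ in either direction. The first and third show that $\RHom(U,\OO_E)$ is concentrated in degree zero, where it is a quotient of $\Hom(P,\OO_p)$. As $\End(P)$ surjects onto $\Hom(P,\OO_p)$, the map $\Hom(U,b^*P)\to\Hom(U,\OO_E)$ is surjective. Hence $\Ext^i(U,U)=0$ for $i>0$, and $T'$ is a tilting bundle.

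Lemma \ref{Resolution}, applied to the kernel of $P\to\OO_p$, gives an exact sequence
\[
P_2\to P_1\to P\to\OO_p\to0
\]
with $P_1,P_2\in\add(T)$. As $b^*\OO_p=\OO_E$, the bundle $U$ is a quotient of $b^*P_1$, so it is globally generated. We keep those curves $C$ which avoid $p$. Then $U|_C=P|_C$, which gives (a). The kernel of $P_1|_C\to P|_C$ is a quotient of $P_2|_C$, so it has no $\CH^1$. Thus the composite $\CH^0(S,P_1)\to\CH^0(C,P_1|_C)\to\CH^0(C,U|_C)$ is surjective, which gives (b).
\end{proof}

A coherent sheaf $J$ on $S$ is \emph{nef} if every line bundle quotient of its pullback to a smooth projective curve has non-negative degree. On a smooth rational curve such a sheaf is globally generated, and hence so is every quotient of $\Sym^kJ$.

\begin{theorem}\label{Surface}
Suppose that $R$ is complete local and that the reduced closed fibre of $\pi$ is a smooth rational surface $S$ with nef conormal sheaf. Then $X$ has a tilting bundle if and only if $\CH^1(X,\OO_X)=0$.
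\end{theorem}
\begin{proof}
The condition is necessary because the trace makes $\OO_X$ a summand of $\SEnd(T)$. For the converse take $Z=S$ in Theorem \ref{Lifting}, with the bundle of Proposition \ref{Rational}. Each $J_k$ is a quotient of $\Sym^kJ_1$, so the proposition gives the required admissibility.
\end{proof}

For total spaces of vector bundles no completion is needed. We call a vector bundle \emph{semiample} if some positive symmetric power of it is globally generated. Such a bundle is nef.

\begin{corollary}\label{Total}
Let $S$ be a smooth projective rational surface, and let $p:X\to S$ be the total space of a vector bundle $V$ with $V^\vee$ semiample. Then $X$ has a tilting bundle if and only if $\CH^1(X,\OO_X)=0$.
\end{corollary}
\begin{proof}
Semiampleness implies that $R=\CH^0(X,\OO_X)$ is finitely generated and that $X\to S\times\Spec(R)$ is finite. So $X$ is projective over $R$, of relative dimension at most two. Take $T$ and $K$ as in Proposition \ref{Rational}, and pull back the evaluation sequence. The bundle $N=p^*T$ is a generator because $p$ is affine. As $p_*\OO_X=\bigoplus_k\Sym^kV^\vee$, the proposition gives the vanishing required by Lemma \ref{TwoCriterion}. Necessity follows from the trace as before.
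\end{proof}

\subsection{Examples}

\begin{example}\label{Quadric}
Let $X$ be the total space of $\OO(-1,-1)^{\oplus2}$ on $\PP^1\times\PP^1$, and let
\[
T_0=\OO\oplus\OO(1,0)\oplus\OO(2,1)\oplus\OO(3,1).
\]
Hanihara and Nakajima \cite[Section 2]{HN} observe that $T_0$ is a tilting bundle whose pullback is not, because $\Ext^1_X(\OO(3,1),\OO)\cong\CH^1(\OO(-2,0))^{\oplus2}\neq0$. Lemma \ref{TwoCriterion} applies to the pullback, by the argument of Corollary \ref{Fibre}. It produces a tilting bundle by replacing $\OO(3,1)$ with the rank three extension $0\to\OO^{\oplus2}\to\widetilde N\to\OO(3,1)\to0$.
\end{example}

\begin{example}\label{Cubics}
Corollary \ref{Fibre} fails for three-dimensional fibres. Let $R$ be the power series ring in the twenty coefficients of a cubic form in $x,y,z,w$, and let $X\subset\PP^3_R$ be the universal cubic. Then $X$ is regular, and $\OO_X$ has no higher cohomology because $\OO_{\PP^3}(-3)$ is acyclic. The closed fibre is $\PP^3$, with the globally generated tilting bundle $\OO\oplus\OO(1)\oplus\OO(2)\oplus\OO(3)$.

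Suppose that $X$ had a tilting bundle. As $\pi$ is flat away from the closed point, this would restrict to a tilting bundle on the fibre over the $\C((t))$-point $t(x^3+y^3+z^3)$, which is a cone $Y$ over an elliptic curve. Then $\HH_{-1}(Y)=0$ by \cite{BH}. But $Y$ is a reduced hypersurface, so $\CH^2(Y,\Omega^1_Y)$ is a summand of $\HH_{-1}(Y)$ by \cite{BF}. This group is dual to $\Hom(\Omega^1_Y,\OO_Y(-1))$, which contains the nonzero element $\partial/\partial w$. This is a contradiction.
\end{example}

\section{Application: contractions and resolutions of singularities}\label{Apps}

We now apply Theorem \ref{Stack} to canonical covering stacks, and then use both main theorems to construct NCCRs.

\subsection{Threefold flips}
The \emph{canonical covering stack} of a normal $\mathbb Q$-Gorenstein variety $X$ is
\[
\X=\Bigl[\Spec_X\Bigl(\bigoplus_{i\in\mathbb Z}\omega_X^{[i]}\Bigr)\Big/\C^*\Bigr],
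\]
see \cite{Kaw,AC}. It is a stack over $X$ in the sense of Section \ref{Stacks}.

\begin{corollary}\label{Flips}
Let $X$ be a normal $\mathbb Q$-Gorenstein variety with $\CH^1(X,\OO_X)=0$, and suppose that $\pi$ has relative dimension at most one. Then the canonical covering stack of $X$ has a tilting bundle. In particular this holds for both sides of a flip $X\to\Spec(R)\leftarrow X^+$ of log terminal threefolds.
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{Stack}(1). In a flip both morphisms are small, so they have relative dimension one. The varieties $X$, $X^+$ and $\Spec(R)$ all have rational singularities, which gives the vanishing of $\CH^1$.
\end{proof}

\subsection{Rational surface singularities}
Let $\Spec(R_0)$ be a complete local rational surface singularity, and let $X_0\to\Spec(R_0)$ be a projective birational morphism from a normal surface with quotient singularities. Consider a deformation $X$ of $X_0$ over a complete local ring $D$. As in \cite{Kar}, we assume that it factors through a projective morphism $X\to\Spec(R)$, where $R$ is a complete local deformation of $R_0$ over $D$.

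We call the deformation \emph{$\mathbb Q$-Gorenstein} if the sheaves $\omega_{X/D}^{[i]}$ are flat over $D$ and commute with base change. They then define a $\C^*$-quotient stack $\X$ over $X$, which is flat over $D$ and whose fibres are the canonical covering stacks of the fibres of $X$.

\begin{corollary}\label{Components}
The stack $\X$ has a tilting bundle $T$, and $A=\End(T)$ is flat over $D$. For every point $z\in\Spec(D)$ the restriction of $T$ to the fibre $\X_z$ is a tilting bundle with endomorphism algebra $A\otimes_D\kappa(z)$.
\end{corollary}
\begin{proof}
Rationality gives $\CH^1(X_0,\OO_{X_0})=0$, so $\CH^1(X,\OO_X)=0$ by right exactness and Nakayama's lemma. Theorem \ref{Stack}(1) now gives $T$. The \v{C}ech complex of $q_*\SEnd(T)$ for a finite affine cover is a bounded complex of flat $D$-modules, starting in degree zero, whose only cohomology is $A$. Hence $A$ is flat, and the complex remains exact in positive degrees after any base change. Generation is preserved because $\X_z\to\X$ is affine.
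\end{proof}

When $X_0$ is the minimal resolution this is the situation of \cite{Kar}, and it concerns the Artin component. For a quotient singularity, every irreducible component of the versal deformation space is the image of the space of $\mathbb Q$-Gorenstein deformations of a P-resolution \cite[Theorem 3.9]{KSB}. Corollary \ref{Components} therefore applies to the other components as well. A different categorical description of these components, for cyclic quotients, is given in \cite{TeU}.

\subsection{NCCRs from one-dimensional fibres}

\begin{corollary}\label{Ascent}
Let $\pi$ and $\M$ be as in Lemma \ref{NCCR}, and suppose that $\pi$ has relative dimension at most one and $\CH^1(X,\OO_X)=0$. Suppose that $\M$ has rank one summands $M_1,\dots,M_s$ such that, outside a closed subset finite over $\Spec(R)$, it lies locally in $\add(M_1\oplus\dots\oplus M_s)$. Then $R$ has an NCCR derived equivalent to $\SEnd(\M)$. If $M_1=\OO_X$, then the NCCR is defined by a module with a nonzero free summand.
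\end{corollary}
\begin{proof}
Apply Theorem \ref{Criterion} to the bundles $\SHom(\M,M_1),\dots,\SHom(\M,M_s)$ and $\A$ over $\A=\SEnd(\M)$. The first $s$ stable endomorphism sheaves are quotients of $\OO_X$, and the last has affine support. Now use Lemma \ref{NCCR}.
\end{proof}

For a lattice polytope $\Delta\subset\mathbb R^n$ of dimension $n$, let $\Spec(R_\Delta)$ be the affine toric variety defined by the cone over $\Delta\times\{1\}$. A triangulation of $\Delta$ by lattice simplices is \emph{stacked} if all its faces of codimension two lie in the boundary of $\Delta$. Any triangulation of a polygon by diagonals is stacked. A stacked polytope, obtained from a simplex by repeatedly attaching a simplex along a facet, has a stacked triangulation by construction. The simplices may have any volume.

\begin{corollary}\label{Stacked}
If $\Delta$ has a stacked triangulation, then the associated smooth toric stack $\X$ has a tilting bundle, whose endomorphism algebra is an NCCR of $R_\Delta$.
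\end{corollary}
\begin{proof}
The triangulation defines a crepant toric morphism $\pi:X\to\Spec(R_\Delta)$, and $\CH^1(X,\OO_X)=0$. Let $\tau$ be an interior face of codimension one. Its boundary lies in that of $\Delta$, so by convexity $\tau$ is the whole intersection of $\Delta$ with a hyperplane $\ell_\tau=0$. The domains of linearity of the convex function $\sum_\tau|\ell_\tau|$ are then exactly the maximal simplices, so $\pi$ is projective.

The fibre over the torus fixed point is the union of the orbits of the interior faces, so it has dimension at most one. By semicontinuity and the torus action the same holds for all fibres. Theorem \ref{Stack}(1) gives a tilting bundle on $\X$.

Finally $q:\X\to X$ is an isomorphism in codimension one, so $\A=q_*\SEnd(G)$ equals $\SEnd(q_*G)$ for a generating bundle $G$. As $\X$ is smooth, $\A$ is Cohen--Macaulay and locally of finite global dimension. Hence Lemma \ref{NCCR} applies.
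\end{proof}

The pieces need not be simplices, and nothing need be known about the ranks of the summands of their NCCRs.

\begin{corollary}\label{Gluing}
Suppose that $\Delta$ is the union of two lattice polytopes $\Delta_1$ and $\Delta_2$ which meet in a common facet, and that this facet is a unimodular simplex. If each $R_{\Delta_i}$ has an NCCR of the form $\End(R_{\Delta_i}\oplus N_i)$, then $R_\Delta$ has an NCCR of the same form.
\end{corollary}
\begin{proof}
The subdivision defines a projective crepant toric morphism $X=U_1\cup U_2\to\Spec(R_\Delta)$ of relative dimension one, where $U_i=\Spec(R_{\Delta_i})$ and $U_1\cap U_2\cong\C^n\times\C^*$. The modules $N_i$ are maximal Cohen--Macaulay. They are therefore projective on $U_1\cap U_2$, and hence free there by \cite{Swa}. After adding free summands they have the same rank, and they glue to a sheaf $\mathcal N$ on $X$.

The sheaf $\M=\OO_X\oplus\mathcal N$ is locally free outside $(X\setminus U_1)\cup(X\setminus U_2)$. Each of these two closed subsets is affine and proper over $\Spec(R_\Delta)$, and so finite over it. Apply Corollary \ref{Ascent} with $s=1$ and $M_1=\OO_X$.
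\end{proof}

\subsection{NCCRs from two-dimensional fibres}

\begin{corollary}\label{LocalCY}
In each of the following cases $X$ has a tilting bundle, whose endomorphism algebra is an NCCR of $R$.
\begin{enumerate}
\item The ring $R$ is a complete local Gorenstein domain with rational singularities, and $\pi$ is a crepant resolution whose reduced closed fibre is a smooth rational surface with nef conormal bundle.
\item The variety $X$ is the total space of a vector bundle $V$ on a smooth projective surface $S$, with $\det V\cong\omega_S$ and $V^\vee$ semiample, and the morphism from $X$ to the spectrum of $R=\CH^0(X,\OO_X)$ is birational.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (1) follows from Theorem \ref{Surface} and Lemma \ref{NCCR}, with $\M=\OO_X$.

In case (2) we have $\omega_X\cong\OO_X$. By Grauert--Riemenschneider vanishing $\OO_X$ has no higher cohomology, so $R$ is Gorenstein with canonical singularities and $\pi$ is a crepant resolution. By semiampleness the reduced fibre over the vertex is the zero section $S$. The fibres of a resolution of log terminal singularities are rationally chain connected \cite{HM}, so $S$ is rational. Now apply Corollary \ref{Total} and Lemma \ref{NCCR}.
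\end{proof}

\end{document}
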